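\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}

\renewcommand{\L}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fr}{fr}
\DeclareMathOperator{\rsp}{rsp}
\DeclareMathOperator{\smf}{sf}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Fractional susceptibility at Collet--Eckmann parameters]{Fractional susceptibility functions at Collet--Eckmann parameters: the sharp radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Sedro's theorem on pre-threshold fractional susceptibility functions from Misiurewicz parameters to all mixing Collet--Eckmann parameters, and show that the Collet--Eckmann condition is necessary. If $d$ is the critical order and $\log\lambda$ the lower Lyapunov exponent of the critical value, the response function of index $\eta<1/d$ is meromorphic for $|z|<\lambda^{1/d-\eta}$. This radius is optimal whenever the exponent exists and the critical orbit is infinite. For $\eta$ near or above the threshold $1/d$, it is then the exact radius of convergence of the frozen and semifreddo functions, for generic observables. The same holds for the true function, assuming uniform mixing if $\eta\le 1/d$.
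\end{abstract}

\maketitle

\section{Introduction}

Our main example is a quadratic map $f(x)=t_0-x^2$, $t_0\in(1,2)$, with its perturbations $f_t=f+t$. The map $f$ acts on $I=[-\beta,\beta]$, where $-\beta$ is its negative fixed point. We set
\[c_m=f^m(0),\qquad D_m=|Df^{m-1}(c_1)|,\qquad \lambda=\liminf_{m\to\infty}D_m^{1/m}.\]
The map is \emph{stochastic} if it has an invariant probability measure $d\mu=\rho\,dx$, \emph{mixing} if this measure is mixing, and \emph{Collet--Eckmann} (CE) if $\lambda>1$. Misiurewicz parameters, at which the critical point is not recurrent and all cycles repel, are CE but have measure zero \cite{Sa}. Avila and Moreira \cite{AM1,AM2} proved that almost every stochastic parameter satisfies the following condition:
\begin{equation}\label{R}
\lambda=\lim_{m\to\infty}D_m^{1/m}>1,\ \text{ and the set }\{c_m\}\text{ is infinite}.\tag{R}
\end{equation}

The dependence of $\mu$ on the parameter is H\"older of every exponent below $1/2$ on suitable parameter sets, and the exponent $1/2$ cannot be exceeded in general \cite{BBS}. Fractional susceptibility functions were introduced in \cite{ABLP,BS20} to study this phenomenon. Let $\L_t$ be the transfer operator of $f_t$, let $\L=\L_0$, and for $0<\eta<1$ put
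\[\psi_t=(\L_t-\L)\rho,\qquad d\nu(t)=\Gamma_\eta\frac{\sgn t}{|t|^{1+\eta}}\,dt,\qquad \Gamma_\eta=\frac{\eta}{2\Gamma(1-\eta)}.\]
The family is truncated at small values $t_-<0<t_+$: we let $f_t=f_{t_+}$ for $t\ge t_+$ and $f_t=f_{t_-}$ for $t\le t_-$. Given an observable $\phi$ and a measurable set $\Omega\subset\R$, one considers the following power series.
\begin{itemize}
\item The \emph{response} function
\[\Psi^{\rsp}_\phi(\eta,z)=\sum_{n\ge0}z^n\int_\R\int_I\phi(f^nx)\big(\rho(x-t)-\rho(x)\big)\,dx\,d\nu(t).\]
\item The \emph{semifreddo} function
\[\Psi^{\smf}_\phi(\eta,z)=\sum_{n\ge0}z^n\int_\Omega\int_I\phi(f^nx)\psi_t(x)\,dx\,d\nu(t).\]
For $\Omega=\R$ this is the \emph{frozen} function $\Psi^{\fr}_\phi(\eta,z)$.
\item The \emph{true} function
\[\Psi^{\Omega}_\phi(\eta,z)=\sum_{n\ge0}z^n\int_\Omega\int_I\phi(f_t^nx)\psi_t(x)\,dx\,d\nu(t).\]
\end{itemize}

Baladi and Smania \cite[Conjecture A]{BS20} predict that, at typical mixing parameters and for suitable $\Omega$, the radius of convergence exceeds one if $\eta<1/2$ and is generically less than one if $\eta>1/2$. They expect the threshold $1/d$ for a critical point of order $d$. Sedro \cite{Se1} obtained a radius greater than one for $\Psi^{\rsp}$, $\Psi^{\fr}$ and $\Psi^{\smf}$, for $\eta<1/2$, at mixing Misiurewicz parameters (see however Remark \ref{rem:pole}). In \cite{Se2} he did so for $\Psi^\Omega$ on a positive measure set of subexponentially recurrent CE parameters, where he also proved Sobolev regularity of $\rho$ and a fractional response formula. Neither paper identifies the radius.

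We prove the following, where $d=2$ in the quadratic case.
\begin{itemize}
\item The theorem of \cite{Se1} holds at \emph{every} mixing CE parameter, with no condition on recurrence. The radius is at least $\lambda^{1/d-\eta}$ for $\eta$ close to $1/d$, and $\Psi^{\rsp}$ is meromorphic up to this radius for all $\eta<1/d$ (Theorem \ref{thm:main}).
\item It fails at every stochastic parameter which is not CE (Theorem \ref{thm:converse}). Thus it characterizes CE among mixing parameters.
\item Under \eqref{R}, and for generic $\phi$, the radius of meromorphy of $\Psi^{\rsp}$ equals $\lambda^{1/d-\eta}$ for all $0<\eta<1$. Near and above the threshold, this is the exact radius of convergence of the other three functions (Theorem \ref{thm:sharp}). In particular, the prediction of \cite{BS20} for $\eta>1/2$ holds.
\end{itemize}
We do not determine the radius of $\Psi^{\fr}$, $\Psi^{\smf}$ or $\Psi^\Omega$ for small $\eta$. For $\Psi^\Omega$ with $\eta\le1/d$, uniform mixing on $\Omega$ is a hypothesis.

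The main tool is a spectral bound for $\L$ on sums of spikes along the critical orbit (Theorem \ref{thm:spec}). Such sums go back to Ruelle \cite{Ru}, and towers with smooth cutoffs to Baladi and Smania \cite{BS12}, following \cite{BV}. Quasi-compactness for all CE maps, on another space, is due to Keller and Nowicki \cite{KN}. To dispense with slow recurrence, we send the part of a spike which hits the critical point directly to a spike at $c_1$. This imitates the action of the Ruelle operator on $1/(x-p)$ in \cite{LSY}.

\begin{remark}\label{rem:setting}
We work in the following setting. The $C^\infty$ map $f:I\to I$ of a compact interval has negative Schwarzian derivative, and $f'(x)=-x^{d-1}e(x)$, where $e>0$ is smooth, $d\ge2$ is even and $0\in\operatorname{int}I$. Moreover $f(\partial I)\subset\partial I$, $c_1\notin\partial I$, and all cycles are hyperbolic repelling. We put
\[b=1/d,\qquad f_t=T_t\circ f,\qquad T_t=\mathrm{id}+tX,\qquad X\in C_c^\infty(\R).\]
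Fix a compact neighbourhood $I'\subset\operatorname{int}I$ of $[c_2,c_1]$ and $0<t_*\le1$ such that, for $|t|\le t_*$, the map $T_t$ is a diffeomorphism and $f_t(I')\subset\operatorname{int}I'$. We require $|t_\pm|\le t_*$. In the quadratic family, $X=1$ near $I$.
\end{remark}

\section{Preliminaries}

We write $\D(R)=\{|z|<R\}$, and $|A|$ for Lebesgue measure. A property is \emph{generic} if it holds on a residual set. We fix a smooth even $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$.

\begin{defin}
The two-sided Marchaud derivative and its truncations, for $h>0$, are
\begin{align*}
M^\eta u(x)=M^\eta_0u(x)&=\int\big(u(x+t)-u(x)\big)\,d\nu(t),\\
M^\eta_hu(x)&=\int\big(u(x+t)-u(x)\big)\big(1-\chi(t/h)\big)\,d\nu(t).
\end{align*}
\end{defin}
When the first integral converges absolutely in $L^1$ for $u=\rho$, the $n$th coefficient of $\Psi^{\rsp}_\phi$ is $-\int_I\phi\circ f^n\,M^\eta\rho\,dx$, as in \cite{Se1}.

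We collect the known dynamical facts that we need.

\begin{theorem}\label{thm:known}
Let $f$ be as in Remark \ref{rem:setting}.
\begin{enumerate}
\item[(i)] \cite{MS} The preimages of $0$ are dense. The map is uniformly expanding on the set of orbits avoiding a given neighbourhood of $0$. If $f^n$ maps an interval diffeomorphically onto $B(y,2h)$, its distortion over $B(y,h)$ is universally bounded (Koebe principle).
\item[(ii)] \cite{BL,Ke}, see also \cite{Do}. If $f$ is stochastic, then $\mu$ is unique, it is supported in $[c_2,c_1]$, and almost every orbit enters $\{\rho>0\}$. The density is bounded away from zero near $0$.
\item[(iii)] \cite{NS} The map is CE if and only if $\inf|Df^q(p)|^{1/q}>1$, where $p$ ranges over the periodic points and $q$ is the period. In that case there are $c>0$ and $\sigma>1$ such that $|Df^n(x)|\ge c\sigma^n$ whenever $f^n(x)=0$.
\item[(iv)] \cite{NvS} A CE map is stochastic, and $\mu(A)\le C|A|^b$ for measurable $A$.
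\item[(v)] \cite[Theorem 1]{BRSS} A CE map is backward contracting. In particular, for small $\delta$, no iterate $f^i$, $i\ge1$, maps an interval of length at least $\delta$ containing $0$ into $[-4\delta,4\delta]$.
\end{enumerate}
\end{theorem}
By (ii), a mixing map satisfies
\begin{equation}\label{eq:mix}
\int\phi\,\L^nu\,dx\longrightarrow\int\phi\,d\mu\int u\,dx\qquad(\phi\in L^\infty(I),\ u\in L^1(I)).
\end{equation}
We also use the analytic Fredholm theorem \cite[XI.8]{GGK}: a holomorphic family of Fredholm operators on a disk, invertible at one point, has a meromorphic inverse.

\begin{defin}
For $0<s<1$, $p\in[c_2,c_1]$ and $u\in C^r(I\setminus\{p\})$, set
\[|u|_{p,s,r}=\max_{0\le k\le r}\ \sup_{x\ne p}|x-p|^{1-s+k}|u^{(k)}(x)|.\]
For $1<\gamma<\lambda^s$ put $w_m=\gamma^{-m}D_m^s$, so that $w_m\to\infty$. Let $\B^r_{s,\gamma}$ be the space of functions $u=\sum_{m\ge1}u_m$ on $I$ with $\sum_mw_m|u_m|_{c_m,s,r}<\infty$. Its norm is the infimum of this sum over all decompositions.
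\end{defin}
This is a Banach space containing $C^r(I)$, and
\begin{equation}\label{eq:mass}
\int_A|u|\,dx\le C|A|^s\|u\|_{\B^r_{s,\gamma}}\qquad(A\subset I\text{ measurable}).
\end{equation}

\section{Marchaud derivative of the invariant density at Collet--Eckmann parameters}

In this section $f$ is CE. We obtain the regularity of $\rho$ together with a spectral bound.

\begin{theorem}\label{thm:spec}
There are an integer $r_0\ge1$ and a set $\Z\subset\D(\lambda^b)\setminus\D(1)$, with no accumulation point in $\D(\lambda^b)$, such that the following holds on $\B=\B^r_{s,\gamma}$ whenever $r\ge r_0$, $0<s<b$ and $1<\gamma<\lambda^s$.
\begin{enumerate}
\item[(a)] $\L$ is bounded, and $(1-z\L)^{-1}$ extends meromorphically to $\D(\gamma)$ with poles in $\Z$. The poles on the unit circle are simple.
\item[(b)] $\rho\in\B$. If $f$ is mixing, the only point of $\Z$ on the unit circle is $1$, and the polar part there is $u\mapsto(1-z)^{-1}\rho\int u\,dx$.
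\item[(c)] $M^\eta\rho|_I\in\B$ if $s+\eta<b$. For every $0<\eta<1$ and $h>0$, one has $\|M_h^\eta\rho|_I\|_\B\le Ch^{-\eta}$.
\end{enumerate}
\end{theorem}

For small $\eps,\delta>0$ and $p\in[c_2,c_1]\setminus\{0\}$, put
\[\xi_p(x)=\chi\Big(\frac{x-p}{\eps p}\Big),\qquad\zeta(x)=\chi(x/\delta).\]
Let $|u|_p$ be the norm equivalent to $|u|_{p,s,r}$ obtained by multiplying the $k$th term of the maximum by $\eps^k$. We first compute the image of one spike.

\begin{lemma}\label{lem:step}
For $0<s<b$, with constants independent of $p$,
\begin{align*}
|\L(\xi_pu)|_{f(p)}&\le(1+C\eps)|f'(p)|^{-s}|u|_p,\\
|\L(\zeta(1-\xi_p)u)|_{c_1}&\le C_\eps\min(1,\delta/|p|)^{1-ds}|f'(p)|^{-s}|u|_p,\\
\|\L((1-\zeta)(1-\xi_p)u)\|_{C^r}&\le C_{\eps,\delta}|u|_p.
\end{align*}
Moreover $|\L(\zeta u)|_{c_1}+\|\L((1-\zeta)u)\|_{C^r}\le C_{\eps,\delta}\|u\|_{C^r}$.
\end{lemma}
\begin{proof}
Since $xf''/f'$ is smooth, induction on $k$ gives smooth functions $e_{jk}$ such that
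\begin{equation}\label{eq:der}
(\L v)^{(k)}(y)=\sum_{f(x)=y}\frac{\pm1}{f'(x)^{1+k}}\Big(v^{(k)}(x)+\sum_{j<k}e_{jk}(x)x^{j-k}v^{(j)}(x)\Big).
\end{equation}
As $|x-p|^k|\xi_p^{(k)}|\le C$, the Leibniz rule gives $|\xi_pu|_p\le(1+C\eps)|u|_p$. On the support of $\xi_p$ the map $f$ is injective, $|x-p|/|x|=O(\eps)$, and both $f'(x)$ and $(f(x)-f(p))/(x-p)$ equal $f'(p)(1+O(\eps))$. The first bound follows from \eqref{eq:der}.

On the support of $1-\xi_p$ we have $|x-p|\ge c_\eps\max(|x|,|p|)$. Hence $v=\zeta(1-\xi_p)u$ satisfies
\[|v^{(k)}(x)|\le C_\eps|x|^{-k}\max(|x|,|p|)^{s-1}|u|_p.\]
Since $|f(x)-c_1|\asymp|x|^d$ and $|f'(x)|\asymp|x|^{d-1}$, formula \eqref{eq:der} yields
\begin{align*}
|\L v|_{c_1}&\le C_\eps|u|_p\sup_{|x|\le2\delta}|x|^{1-ds}\max(|x|,|p|)^{s-1}\\
&\le C_\eps|u|_p\min(2\delta,|p|)^{1-ds}|p|^{s-1}.
\end{align*}
This is the second bound. The same computation bounds $\L(\zeta u)$ for $u\in C^r$. In the two remaining estimates, $\L$ is applied to a $C^r$ function vanishing on $[-\delta,\delta]$.
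\end{proof}

Write $\xi_m=\xi_{c_m}$ for $m\ge1$, and $\xi_0=0$. Let $\widehat\B$ be the space of sequences $\hat u=(u_m)_{m\ge0}$ with finite norm $\|u_0\|_{C^r}+\sum_{m\ge1}w_m|u_m|_{c_m}$. The map $\Pi\hat u=\sum_{m\ge0}u_m$ is a bounded surjection onto $\B$. With $v=\sum_{m\ge0}(1-\xi_m)u_m$, define
\begin{gather*}
(\A\hat u)_0=\L((1-\zeta)v),\qquad(\A\hat u)_1=\L(\zeta v),\\
(\A\hat u)_{m+1}=\L(\xi_mu_m)\quad(m\ge1).
\end{gather*}
By Lemma \ref{lem:step} the operator $\A$ is bounded, and clearly $\Pi\A=\L\Pi$.

The block of $\A^n$ from level $0$ to level $0$ has the form $\mathcal K_nu=\L^n(\omega_nu)$. Here $\omega_n(x)$ is the sum, over all sequences of levels $m_0=0,m_1,\dots,m_n=0$, of the product of the cutoffs met along the orbit $x_j=f^j(x)$. It is smooth, with values in $[0,1]$. The next lemma uses the bound and free periods of Benedicks and Carleson \cite{BC}.

\begin{lemma}\label{lem:exp}
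There are $\sigma>1$ and $\eps_0>0$, depending only on $f$, with the following property. If $\eps\le\eps_0$ and $\delta$ is small enough, then $|Df^n(x)|\ge c_\delta\sigma^n$ whenever $\omega_n(x)\ne0$.
\end{lemma}
\begin{proof}
Take $\sigma$ as in Theorem \ref{thm:known}(iii), smaller than $\lambda^b$ and than the multiplier of the fixed point $p_0\in\partial I$.

\emph{Free periods.} Suppose $|x_j|\ge\delta$ for $0\le j<k$. We claim that $|Df^k(x)|\ge c_\delta\sigma^k$, and that $c_\delta$ can be replaced by a constant $c_*\le1$ independent of $\delta$ if $|x_k|\le2\delta$.

Let $V$ be the image under $f^k$ of its maximal interval of monotonicity around $x$. An endpoint of $V$ is either $p_0$, or a point $c_i$ such that $f^i$ maps $[0,x_{k-i}]$ monotonically onto $[c_i,x_k]$. If $|x_k|\le2\delta$, then $V\supset[-4\delta,4\delta]$ by Theorem \ref{thm:known}(v). The Koebe principle and (iii) then give the claim.

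In general, density of the preimages of $0$ bounds $i$ in terms of $\delta$, so that $|x_k-c_i|\ge h(\delta)>0$. If $x_k$ lies in a small fixed neighbourhood of $p_0$, so do $x_1,\dots,x_k$, and the claim is clear. Otherwise $V\supset B(x_k,h)$, after decreasing $h=h(\delta)$. The interval $B(x_k,h/2)$ contains a preimage of $0$ of order bounded in terms of $\delta$, and Koebe and (iii) apply again.

\emph{Bound periods.} Suppose that $|x|\le2\delta$, that $|x_i-c_i|\le2\eps|c_i|$ for $1\le i<m$, and that $|x_m-c_m|\ge\eps|c_m|$. On $[x_1,c_1]$, the derivative $|Df^{m-1}|$ is within a factor $e^{C\eps m}$ of $D_m$, where $C$ depends only on $f$. Hence
\[\eps|c_m|\le Ce^{C\eps m}D_m|x|^d.\]
This forces $m\to\infty$ as $\delta\to0$, and it gives
\[|Df^m(x)|\ge c|x|^{d-1}e^{-C\eps m}D_m\ge c_\eps e^{-2C\eps m}D_{m+1}^b.\]
If $\eps$ and then $\delta$ are small, the right side is at least $c_*^{-1}\sigma^m$.

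Now take a sequence of levels contributing to $\omega_n(x)$. A step to level $0$ at time $j$ requires $|x_j|\ge\delta$. A step to level $1$ starts a bound period, which ends just before the next step to level $0$ or $1$. So the orbit consists of pairs, each made of a possibly empty free period followed by a bound period, and of one final free period. We multiply the estimates.
\end{proof}

\begin{lemma}\label{lem:marchaud}
Let $u$ be supported in $I'$ with $|u|_{p,s,r+1}\le1$. For $h\ge0$, $k\le r$ and $x\ne p$,
\[|(M^\eta_hu)^{(k)}(x)|\le C\max(h,|x-p|)^{s-1-k-\eta}.\]
\end{lemma}
\begin{proof}
Fix $x$ and put $R=\max(h,|x-p|)$. Write $u=v+w$ with $v=\chi(8(\cdot-p)/R)u$. Then $\|w^{(j)}\|_\infty\le CR^{s-1-j}$ for $j\le r+1$, whence
\[|(M^\eta_hw)^{(k)}|\le CR^{s-1-k}\int\min(1,|t|/R)\,|t|^{-1-\eta}dt\le CR^{s-1-k-\eta}.\]
Near $x$, the function $M^\eta_hv$ is the integral of $v$ against a kernel whose $k$th derivative is $O(R^{-1-\eta-k})$ on the support of $v$. Since $\|v\|_1\le CR^s$, the result follows.
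\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Choose $r_0$ with $\sigma^{r_0}>2\lambda^b$, and fix $1<\gamma'<\gamma$. Write $\A$ in blocks $\A_{00},\A_{0+},\A_{+0},\A_{++}$, where $+$ stands for the positive levels. By Lemma \ref{lem:step},
\[\|\A_{++}\|\le\frac{1+C\eps}{\gamma}+C_\eps\sup_{m\ge1}\frac{\min(1,\delta/|c_m|)^{1-ds}}{w_{m+1}}.\]
The supremum tends to zero with $\delta$, because $w_m\to\infty$. We choose $\eps$ and then $\delta$ so that $\|\A_{++}\|<1/\gamma'$ and Lemma \ref{lem:exp} applies. The Schur complement
\[S(z)=1-z\A_{00}-z^2\A_{0+}(1-z\A_{++})^{-1}\A_{+0}\]
acts on $C^r(I)$ and is holomorphic in $\D(\gamma')$. For small $z$ its inverse is $\sum_nz^n\mathcal K_n$.

In $(\mathcal K_nu)^{(r)}$, the terms involving $u^{(j)}$ with $j<r$ define compact operators from $C^r$ to $C^0$. The remaining term is a sum over at most $2^n$ branches, bounded by $2^n(c_\delta\sigma^n)^{-1-r}\|u^{(r)}\|_\infty$. Integrating $r$ times, we see that $\mathcal K_n$ has norm $O(2^n\sigma^{-rn})$ modulo compact operators. Thus $\sum_nz^n\mathcal K_n$ converges in the Calkin algebra throughout $\D(\gamma')$, and by the identity theorem it inverts the class of $S(z)$ there. So $S(z)$ is Fredholm. Consequently $S(z)^{-1}$ and $(1-z\A)^{-1}$ are meromorphic in $\D(\gamma')$.

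The operator $\Pi(1-z\A)^{-1}$ vanishes on $\ker\Pi$ for small $z$, hence for all $z$. It therefore defines a meromorphic extension of $(1-z\L)^{-1}$ on $\B$. We let $\gamma'\to\gamma$.

In particular $G(z)=\sum_nz^n\L^n$, as an operator from $C^{r_0}$ to $L^1$, is meromorphic in $\D(\lambda^b)$. Let $\Z$ be its set of poles. As $\L$ contracts $L^1$, there is no pole in $\D(1)$, and those on the unit circle are simple. For $\hat u$ carried by the positive levels and $\hat v=(1-z\A_{++})^{-1}\hat u$, we have
\[(1-z\L)^{-1}\Pi\hat u=\Pi\hat v+zG(z)\A_{0+}\hat v.\]
Since $\B$ embeds in $L^1$, this proves (a).

For $0<z<1$, the function $(1-z)G(z)(1/|I|)$ is a probability density. As $z\to1$ it converges in $\B$ to an invariant density, which must be $\rho$. In the mixing case, \eqref{eq:mix} identifies the radial limits of $(1-z/z_0)(1-z\L)^{-1}u$ at each $|z_0|=1$. This proves (b).

For (c), decompose $\rho$ in $\B^{r+1}_{s+\eta,\gamma}$, respectively in $\B^{r+1}_{s,\gamma}$. Multiply the terms by a smooth cutoff supported in $I'$ and equal to $1$ on $[c_2,c_1]$, and apply Lemma \ref{lem:marchaud} to each of them.
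\end{proof}

We record two consequences. By (a), the sequence $\L^n1$ is bounded in $\B$, so \eqref{eq:mass} gives
\begin{equation}\label{eq:pre}
|f^{-n}(A)|\le C|A|^s\qquad(n\ge0,\ s<b).
\end{equation}
Next, let $b/2\le s<b$. Taking $\gamma=\lambda^{b/8}$ in (b), we get
\begin{equation}\label{eq:dec}
\rho=\sum_{m\ge1}u_m,\qquad|u_m|_{c_m,s,r_0+1}\le a_m:=C\lambda^{bm/8}D_m^{-s}\le C'\lambda^{-bm/4}.
\end{equation}
Using a cutoff, we assume that all the push-forward densities $(T_t)_*u_m$, $|t|\le t_*$, are supported in $I'$.

\section{The fractional susceptibility functions}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $f$ be a CE map as in Remark \ref{rem:setting}. Let $0<\eta<1/d$ and $\phi\in L^\infty(I)$.
\begin{enumerate}
\item[(a)] $\Psi^{\rsp}_\phi(\eta,\cdot)$ extends meromorphically to $\D(\lambda^{1/d-\eta})$. Its poles lie in the set $\Z$, which is independent of $\eta$ and $\phi$.
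\item[(b)] If $f$ is mixing, there is $\alpha>0$, depending only on $f$, such that for every measurable $\Omega$ the functions
\[\Psi^{\fr}_\phi(\eta,z),\quad\Psi^{\smf}_\phi(\eta,z),\quad\Psi^{\rsp}_\phi(\eta,z)+\frac1{1-z}\int\phi\,d\mu\int_IM^\eta\rho\,dx\]
are holomorphic in the disk of radius $\lambda^{\min(\alpha,\,1/d-\eta)}>1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:pole}
The correction to $\Psi^{\rsp}$ is needed. For a quadratic map,
\[\int_IM^\eta\rho\,dx=\frac1{2\Gamma(1-\eta)}\int\big((\beta-y)^{-\eta}-(\beta+y)^{-\eta}\big)\,d\mu(y).\]
The last integral is entire in $\eta$, and tends to $+\infty$ with $\eta$ because $c_1>|c_2|$. So it vanishes for at most finitely many $\eta\in(0,1/2)$. The assertion on $\Psi^{\rsp}$ in \cite{Se1} should thus be read for $\int\phi\,d\mu=0$.
\end{remark}

For $t\in[t_-,t_+]$, the decomposition \eqref{eq:dec} gives $\psi_t=\sum_mv_{t,m}$, where $v_{t,m}=(T_t)_*u_m-u_m$ has integral zero. Put $C_0=2+2\sup|X|$. For $k\le r_0$,
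\begin{equation}\label{eq:shift}
\begin{aligned}
|((T_t)_*u_m)^{(k)}(x)|&\le Ca_m|x-T_tc_m|^{s-1-k},\\
|v_{t,m}^{(k)}(x)|&\le Ca_m|t|\,|x-c_m|^{s-2-k}\quad\text{if }|x-c_m|\ge C_0|t|.
\end{aligned}
\end{equation}
The first bound is the chain rule, and the second is the mean value theorem in $t$. They imply
\begin{equation}\label{eq:L1}
\int_A|v_{t,m}|\,dx\le Ca_m\min(|A|,|t|)^s,\qquad\|\psi_t\|_1\le C|t|^s.
\end{equation}
The next lemma says that $\L^n\psi_t$ starts to decay once $|t|\lambda^n$ exceeds one. Its proof is a version, at scale $|t|$, of the mollification argument of \cite{Se1}.

\begin{lemma}\label{lem:decay}
If $f$ is CE and mixing, there is $\alpha\in(0,b^2]$ such that, for all $b/2\le s<b$ and $1<\Lambda<\lambda$,
\begin{equation}\label{eq:decay}
\|\L^n\psi_t\|_1\le C|t|^s\min\big(1,(|t|\Lambda^n)^{-\alpha}\big)\qquad(n\ge0,\ t\in[t_-,t_+]).
\end{equation}
\end{lemma}
\begin{proof}
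Fix $0<s_0\le b/4$ with $\Z\cap\D(\lambda^{s_0})=\{1\}$. Let $\B=\B^{r_0}_{s_0,\gamma}$ with $\Lambda^{s_0}<\gamma<\lambda^{s_0}$. By Theorem \ref{thm:spec} and Cauchy's estimates,
\[\Big\|\L^nu-\rho\int u\,dx\Big\|_1\le C\Lambda^{-s_0n}\|u\|_\B.\]
For $0<h\le1$ set
\[\tilde v_m=\chi\Big(\frac{\cdot-T_tc_m}{h|t|}\Big)(T_t)_*u_m.\]
Using \eqref{eq:shift} separately inside and outside $B(c_m,C_0|t|)$, we find
\[\|\tilde v_m\|_1\le Ca_m(h|t|)^s,\qquad|v_{t,m}-\tilde v_m|_{c_m,s_0,r_0}\le Ca_mh^{-1-r_0}|t|^{s-s_0}.\]
Since $\sum_mD_m^{s_0}a_m<\infty$ and $\int\psi_t\,dx=0$, it follows that
\[\|\L^n\psi_t\|_1\le C|t|^s\big(h^s+h^{-1-r_0}(|t|\Lambda^n)^{-s_0}\big).\]
If $|t|\Lambda^n\ge1$, the choice $h=(|t|\Lambda^n)^{-s_0/(2+r_0)}$ gives \eqref{eq:decay} with $\alpha=bs_0/(4+2r_0)$. Otherwise we use \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:L1} with $X=1$ near $I$ and $s>\eta$, the integral defining $M^\eta\rho$ converges absolutely in $L^1$. Hence
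\[\Psi^{\rsp}_\phi(\eta,z)=-\int_I\phi\,(1-z\L)^{-1}(M^\eta\rho|_I)\,dx.\]
Both assertions on $\Psi^{\rsp}$ follow from Theorem \ref{thm:spec} on letting $s\to b-\eta$ and $\gamma\to\lambda^s$, since $\Z\cap\D(\lambda^\alpha)=\{1\}$.

Let $0<a<\min(\alpha,s-\eta)$. By \eqref{eq:decay}, $\|\L^n\psi_t\|_1\le C\min(1,|t|^{s-a})\Lambda^{-an}$ for all real $t$. This is integrable against $|\nu|$, so the coefficients of $\Psi^{\fr}$ and $\Psi^{\smf}$ are $O(\Lambda^{-an})$. We let $s\to b$, $\Lambda\to\lambda$ and $a\to\min(\alpha,b-\eta)$.
\end{proof}

\section{Necessity of the Collet--Eckmann condition}

If $\phi\in C^1$, the inner integrals in our four series are $O(|t|)$ for each $n$. Their coefficients are then defined for every stochastic map and every $0<\eta<1$.

\begin{theorem}\label{thm:converse}
Let $f$ be stochastic but not CE, and suppose $X(c_1)\ne0$. Fix $0<\eta<1$, $N\ge1$ and $t_-$. For generic $(t_+,\phi)\in(0,t_*)\times C^N(I)$, the radius of convergence of $\Psi^{\fr}_\phi(\eta,\cdot)$ is at most one.
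\end{theorem}
\begin{proof}
Let $\Psi_n(\tau,\phi)$ be the $n$th coefficient when $t_+=\tau$, and suppose the conclusion fails. By Baire's theorem, one of the closed sets
\[\{(\tau,\phi):|\Psi_n(\tau,\phi)|\le k(1-1/k)^n\text{ for all }n\}\]
has an interior point. By linearity in $\phi$, there are an open interval $U$ and $\theta<1$ such that $|\Psi_n(\tau,\phi)|\le C\theta^n\|\phi\|_{C^N}$ for all $\tau\in U$ and all $\phi$.

Put $E_n(\tau)=\int\phi\circ f^n\circ T_\tau\,d\mu$. The contribution of positive $t$ to $\Psi_n$ is
\[\Gamma_\eta\int_0^\tau\frac{E_n(t)-E_n(0)}{t^{1+\eta}}\,dt+\Gamma_\eta\frac{E_n(\tau)-E_n(0)}{\eta\tau^\eta}.\]
Thus $\partial_\tau\Psi_n=\Gamma_\eta\eta^{-1}\tau^{-\eta}E_n'$, and an integration by parts gives
\begin{equation}\label{eq:osc}
|E_n(\tau)-E_n(\tau_0)|\le C\theta^n\|\phi\|_{C^N}\qquad(\tau,\tau_0\in U).
\end{equation}

The open interval $V=\{T_\tau c_1:\tau\in U\}$ contains a preimage of $0$. So some $f^k$ maps a subinterval of $V$ diffeomorphically onto an open neighbourhood $W$ of $0$. Let $p\in W$ have period $q$, and write $|Df^q(p)|=\Lambda_p^q$. Iterating the local inverse of $f^q$, we find an interval $W'$ around $p$ with the following property: for $n\in k+q\mathbb N$, some inverse branch $W'\to V$ of $f^n$ has derivative at least $c\Lambda_p^{-n}$ in modulus. From here on, constants may depend on $p$.

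Fix $\tau_0\in U$, and divide $W'$ into $M=\lfloor\theta^{-n/(N+1)}\rfloor$ equal intervals. One of them has mass at most $1/M$ for $(f^n\circ T_{\tau_0})_*\mu$. Choose $0\le\phi\le1$ supported in it, equal to $1$ on its middle third, with $\|\phi\|_{C^N}\le CM^N$. By \eqref{eq:osc}, $E_n(\tau)\le C/M$ for all $\tau\in U$.

On the other hand, $\phi\circ f^n=1$ on a closed subinterval of $V$ of length at least $c\Lambda_p^{-n}/M$. Choose $\tau$ so that $T_\tau c_1$ is its right endpoint. Invariance of $\mu$ and Theorem \ref{thm:known}(ii) give $\mu([c_1-h,c_1])\ge ch^b$ for small $h$. Therefore
\[(\Lambda_p^{-n}/M)^b\le CE_n(\tau)\le C/M.\]
Letting $n\to\infty$, we get $\Lambda_p\ge\theta^{-(d-1)/(N+1)}$, a bound independent of $p$. The cycles that avoid $W$ are uniformly expanding by Theorem \ref{thm:known}(i). So $f$ is CE by Theorem \ref{thm:known}(iii), a contradiction.
\end{proof}

\section{Optimality of the radius}

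We say that $\Omega\subset[t_-,t_+]$ is \emph{uniformly mixing} if there are $C$, $\kappa<1$ and probability densities $\rho_t$ such that
\begin{equation}\label{U}
\Big\|\L_t^nu-\rho_t\int u\,dx\Big\|_1\le C\kappa^n\|u\|_{C^1}\tag{U}
\end{equation}
for all $t\in\Omega$, $n\ge0$ and $u\in C^1(\R)$ supported in $I'$. See \cite[Theorem 4]{Se2} and \cite{BBS} for estimates of this kind.

\begin{theorem}\label{thm:sharp}
Assume \eqref{R}. Let $N\ge1$ and $\phi\in C^N(I)$.
\begin{enumerate}
\item[(a)] For every $0<\eta<1$, the function $\Psi^{\rsp}_\phi(\eta,\cdot)$ is meromorphic in $\D(\lambda^{1/d-\eta})$. For generic $\phi$ it has no meromorphic extension to a larger disk.
\item[(b)] Suppose that $X(c_1)\neq0$ and that $0$ is a Lebesgue density point of $\Omega$. For $1/d<\eta<1$, the radii of convergence of $\Psi^{\fr}_\phi$, $\Psi^{\smf}_\phi$ and $\Psi^\Omega_\phi$ are at least $\lambda^{1/d-\eta}$, with equality for generic $\phi$.
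\item[(c)] Suppose in addition that $f$ is mixing and, in the case of $\Psi^\Omega$, that \eqref{U} holds. Then there is $\alpha'>0$ such that the conclusion of (b) holds for $1/d-\alpha'<\eta<1$.
\end{enumerate}
\end{theorem}

To treat all cases together, we put
\[g_t=f_t,\qquad J=\sum_{j\ge1}\frac{X(c_{1+j})}{Df^j(c_1)}\]
for the true function, and $g_t=f$, $J=0$ for the others. For $\Psi^{\rsp}$ we take $\Omega=\R$ and $X=1$ near $I$, so that $\psi_t=\rho(\cdot-t)-\rho$ for small $t$. We write $\Psi_n(\phi)$ for the $n$th coefficient of the series under consideration.

Let $L\ge\max(2,\lambda)$ bound all $|f_t'|$. By \eqref{eq:dec} there is $K$, independent of $s$, with $\sum_{m>Kn}a_m\le CL^{-4n}$. For a $C^1$ function $F$,
\begin{equation}\label{eq:dual}
\int Fv_{t,m}\,dx=\int(F\circ T_t-F)u_m\,dx.
\end{equation}
So the terms $m>Kn$ contribute $O(L^{-3n}|t|\,\|\phi\|_{C^1})$ to $\int\phi\circ g_t^{n+i}\psi_t\,dx$ for fixed $i$, and $O(L^{-4n}|t|^s)$ to $L^1$ norms. These errors are absorbed in all the estimates below, and we consider only $m\le Kn$ from now on.

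\begin{lemma}\label{lem:lin}
There is $q_n\to\infty$, $q_n=e^{o(n)}$, such that, uniformly for $m\le Kn$, $j\le2n$ and $\Delta:=|x-c_m|+|t|\le\lambda^{-j}/q_n$,
\begin{gather*}
|g_t^j(x)-c_{m+j}|\le q_n\lambda^j\Delta,\qquad|D^2g_t^j(x)|\le\lambda^{2j}e^{o(n)},\\
Dg_t^j(x)=(1+o(1))Df^j(c_m)=\pm\lambda^je^{o(n)}.
\end{gather*}
For $m=1$ and $j=n$ one has moreover
\begin{equation}\label{eq:lin}
g_t^n(x)-c_{n+1}=Df^n(c_1)\big(x-c_1+Jt+o(\Delta)\big).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{R}, $|c_m|=e^{o(m)}$. So there is $p_n=e^{o(n)}$, $p_n\ge n$, which bounds $|c_m|^{-1}$ and $(\lambda^{-j}|Df^j(c_m)|)^{\pm1}$ for $m+j\le(K+2)n$. Take $q_n=p_n^5$ and $x_l=g_t^l(x)$.

Let $i\le j$, and suppose $|x_l-c_{m+l}|\le p_n^2\lambda^l\Delta\le p_n^{-3}$ for $l<i$. On $[x_l,c_{m+l}]$, both $f'$ and $g_t'$ then equal $f'(c_{m+l})(1+O(p_n^{-2}))$. A product of at most $2n$ such error factors is $1+o(1)$. Iterating
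\[x_{l+1}-c_{m+l+1}=f(x_l)-f(c_{m+l})+O(t)\]
gives $|x_i-c_{m+i}|\le Cp_n\lambda^i\Delta$, which closes the induction for large $n$. The bounds on derivatives follow from the chain rule. Finally, for $m=1$,
\[\partial_tf_t^n(x)=\sum_{l=1}^nX(f(x_{l-1}))Df_t^{n-l}(x_l)=(J+o(1))Df^n(c_1),\]
which gives \eqref{eq:lin}.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\eta\ge b$, then $|\Psi_n(\phi)|\le e^{o(n)}\lambda^{n(\eta-s)}\|\phi\|_{C^1}$ for all $b/2\le s<b$. If \eqref{U} holds, then, after decreasing $\alpha$, the bound \eqref{eq:decay} also holds for $\L_t^n\psi_t$, $t\in\Omega$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lin}, for all $x\in I'$,
\[|\phi(g_t^nx)-\phi(c_{m+n})|\le Cq_n\min(1,\lambda^n\Delta)\|\phi\|_{C^1}.\]
As $\int v_{t,m}\,dx=0$, the bounds \eqref{eq:shift} give, for $|t|\le\lambda^{-n}$,
\[\Big|\int\phi\circ g_t^n\,v_{t,m}\,dx\Big|\le Cq_na_m|t|\lambda^{n(1-s)}\|\phi\|_{C^1}.\]
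For larger $|t|$ we use \eqref{eq:L1}. Integration against $|\nu|$ proves the first claim.

For the second, we may assume $Y=|t|\lambda^n\ge1$. Write $\kappa=\lambda^{-5a}$ and $h=Y^{-a}$. Let $\tilde v$ be the product of $v_{t,m}$ with
\[\Big(1-\chi\Big(\frac{x-c_m}{h|t|}\Big)\Big)\Big(1-\chi\Big(\frac{x-T_tc_m}{h|t|}\Big)\Big)\chi\Big(\frac{h(x-c_m)}{C_0|t|}\Big).\]
By \eqref{eq:shift} and $s\le1-s$, we have $\|v_{t,m}-\tilde v\|_1\le Ca_m(h|t|)^s$. Also $|\tilde v^{(k)}|\le Ca_m(h|t|)^{s-1-k}$ for $k=0,1$.

Let $j\ge0$ be maximal with $3C_0|t|/h\le\lambda^{-j}/q_n$, or $j=0$ if there is no such integer. Then $|t|\le\lambda^{-j}\le e^{o(n)}|t|/h$, so $j\le n$. Lemma \ref{lem:lin} gives $\|\L_t^j\tilde v\|_{C^1}\le e^{o(n)}a_m|t|^sh^{-4}$. Since $\kappa^{n-j}\le h^5$, condition \eqref{U} yields
\[\|\L_t^nv_{t,m}\|_1\le e^{o(n)}a_m|t|^sY^{-ab/2}.\]
We sum over $m$. Replacing $\lambda$ by $\Lambda$ absorbs the factor $e^{o(n)}$.
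\end{proof}

To bound the radius from above, we test against an observable localized at one spike, in the spirit of the lower bounds of \cite{BBS}. This spike must be isolated from the next ones.

\begin{lemma}\label{lem:sep}
For every $\eps_1>0$ there are $\eps_2>0$ and an infinite set $\mathcal N$ such that $|c_{n+1}-c_{n+m}|\ge e^{-\eps_1n}$ for $n\in\mathcal N$ and $2\le m\le\eps_2n$.
\end{lemma}
\begin{proof}
Choose $\eps_2$ with $L^{4\eps_2}<e^{\eps_1}$. Suppose that for every large $n$ the inequality fails for some $m$. For $0\le j\le4\eps_2n$ we then have
\[|c_{n+1+j}-c_{n+m+j}|\le L^je^{-\eps_1n}<|c_{n+1+j}|.\]
So the word $W_n=(\sgn c_{n+1+j})_{0\le j\le4\eps_2n}$ has least period $\pi_n\le\eps_2n$. The overlap of $W_n$ and $W_{n+1}$ is longer than $\pi_n+\pi_{n+1}$. By the Fine--Wilf theorem it has period $\gcd(\pi_n,\pi_{n+1})$, and hence so do both words. Thus $\pi_n$ is eventually a constant $\pi$, and $c_n$ and $c_{n+\pi}$ have the same itinerary for large $n$. They coincide because the preimages of $0$ are dense. This contradicts \eqref{R}.
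\end{proof}

We now fix, in this order: a small $\eps>0$; a much smaller $\eps_1>0$; the corresponding $\eps_2$ and $\mathcal N$; and $s$, $\Lambda$ sufficiently close to $b$, $\lambda$. For $n\in\mathcal N$ set
\[\delta=e^{-\eps n},\qquad\ell=\delta/D_{n+1},\qquad t_1=\lambda^{-n}e^{-2\eps_1n},\qquad t_2=\lambda^{-n}/\delta.\]
Then $\ell\ll t_1\ll\lambda^{-n}/q_n\ll t_2$. Fix a nonzero smooth function $0\le\varphi\le1$ supported in $[1,2]$, and put
\[\phi_n(y)=\varphi\Big(\frac{y-c_{n+1}}{\ell\,Df^n(c_1)}\Big).\]
This function is supported in $\overline B(c_{n+1},2\delta)$, and $\|\phi_n\|_{C^N}\le C\delta^{-N}$.

A quantity is \emph{negligible} if it is $o(\ell^{b-\eta})$. The \emph{limiting ratio} of a bound is its quotient by $\ell^{b-\eta}$, computed at $(\eps_1,s,\Lambda)=(0,b,\lambda)$ and ignoring factors $e^{o(n)}$. Exponential rates depend continuously on these parameters. So, with our order of choices, a bound whose limiting ratio is a positive power of $\delta$ is negligible.

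\begin{lemma}\label{lem:spread}
Fix $i\ge0$, and put $F_t=\phi_n\circ g_t^{n+i}$ and $\Theta=\delta^se^{3\eps_1n}$. If $\max(t_1,C_0|t|)\le R_0\le C_0t_2$, then
\[\int_{|x-c_m|\ge R_0}F_t|v_{t,m}|\,dx\le Ca_m\Theta|t|R_0^{s-1}.\]
If $t_1\le|t|\le t_2$, then $\int F_t|v_{t,m}|\,dx\le Ca_m\Theta^s|t|^s$.
\end{lemma}
\begin{proof}
Let $R_0\le R\le2R_0/\delta$, and let $j\le n$ be maximal with $2R\le\lambda^{-j}/q_n$. Then $k=n+i-j\le3\eps n/\log\lambda$ for large $n$. As $\eps$ is small, $|g_t^k-f^k|\le CL^kt_2\le\delta$ on $I'$. So $g_t^j$ maps $\{F_t\ne0\}\cap B(c_m,R)$ injectively into $f^{-k}\overline B(c_{n+1},3\delta)$. By Lemma \ref{lem:lin} and \eqref{eq:pre},
\[|\{F_t\ne0\}\cap B(c_m,R)|\le e^{o(n)}\max(R,\lambda^{-n})\delta^s\le\Theta R.\]
We now sum \eqref{eq:shift} over dyadic values of $R$. The region $|x-c_m|\ge R_0/\delta$ contributes at most $Ca_m|t|R_0^{s-1}\delta^{1-s}$, and $\delta^{1-s}\le\Theta$. This proves the first bound. For the second, take $R_0=C_0|t|$ and use \eqref{eq:L1} inside $B(c_m,R_0)$.
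\end{proof}

\begin{lemma}\label{lem:signal}
There is $\mathfrak c\ne0$ such that, for fixed $i\ge0$ and $n\to\infty$ in $\mathcal N$,
\[\int_\Omega\chi(t/t_1)\int F_t\psi_t\,dx\,d\nu(t)=\big(\mathfrak c\,\mathbf 1_{i=0}+o(1)\big)\ell^{b-\eta}.\]
\end{lemma}
\begin{proof}
Here $|t|\le2t_1$. Let $R_0=C_1t_1$ with $C_1$ a large constant, and $\chi_m=\chi((\cdot-c_m)/R_0)$. Write $F_t=F^0_t+F^1_t$, where $F_t^0=\chi_1F_t$ if $i=0$ and $F^0_t=0$ otherwise. When $i=0$, formula \eqref{eq:lin} shows that $F_t$ vanishes on $B(c_1,2R_0)\setminus B(c_1,R_0/2)$. Hence $\chi_1F^1_t=0$ in that case.

\emph{The contribution of $F^1_t$.} By Lemma \ref{lem:spread}, the terms $\int(1-\chi_m)F^1_tv_{t,m}\,dx$ contribute $O(\Theta t_1^{s-\eta})$ in total. The limiting ratio is $\delta^\eta$.

The map $g_t^{n+i}$ sends the support of $\chi_m$ to within $e^{-2\eps_1n+o(n)}$ of $c_{n+m+i}$. By Lemma \ref{lem:sep} and the preceding observation, $\chi_mF^1_t=0$ whenever $m+i\le\eps_2n$. For larger $m$, Lemma \ref{lem:lin} shows that $\chi_mF_t^1$ is supported in an interval of length $e^{o(n)}\ell$ and has Lipschitz constant at most $e^{o(n)}/\ell$. By \eqref{eq:dual},
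\[\Big|\int\chi_mF^1_tv_{t,m}\,dx\Big|\le e^{o(n)}a_m\ell^s\min(1,|t|/\ell).\]
By \eqref{eq:dec}, these terms contribute at most $e^{o(n)}\lambda^{-b\eps_2n/4}\ell^{s-\eta}$. This is negligible, since $s$ was chosen after $\eps_2$.

\emph{The contribution of $F^0_t$, for $i=0$.} The mean of $|u_m|$ over any interval containing $0$ is at most $Ca_m|c_m|^{s-1}$, which is summable. So the mean of $\rho$ over intervals shrinking to $0$ has a limit, and it is positive by Theorem \ref{thm:known}(ii). By invariance, $\mu([c_1-h,c_1])\sim Ah^b$ as $h\to0$, for some $A>0$.

Put $t=\ell\tau$, $x=c_1-\ell y$ with $y\ge0$, and $J'=J+X(c_1)$. By \eqref{eq:lin}, where the cutoff $\chi_1$ does not vanish,
\begin{align*}
F_t^0(x)&=\varphi\big(J\tau-y+o(y+|\tau|)\big),\\
F_t^0(T_tx)&=\varphi\big(J'\tau-y+o(y+|\tau|)\big).
\end{align*}
Let $H(v)=Ab\int_0^\infty\varphi(v-y)y^{b-1}dy$. For fixed $\tau$ we obtain
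\[\ell^{-b}\int F^0_t\psi_t\,dx=\ell^{-b}\int(F_t^0\circ T_t-F_t^0)\,d\mu\longrightarrow H(J'\tau)-H(J\tau).\]
The left side vanishes for $\tau$ in a fixed neighbourhood of $0$, because $\varphi$ is supported in $[1,2]$. It is uniformly bounded by Theorem \ref{thm:known}(iv), because $F^0_t$ is supported in an interval of length $O(\ell)$. Also $\mathbf 1_\Omega(\ell\tau)\chi(\ell\tau/t_1)\to1$ in measure on bounded sets. Dominated convergence proves the lemma with
\[\mathfrak c=\Gamma_\eta\big(\sgn(J')|J'|^\eta-\sgn(J)|J|^\eta\big)\int_0^\infty H(v)v^{-1-\eta}dv.\]
This is nonzero since $J'\ne J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The lower bounds on the radii follow from Theorem \ref{thm:main} and Lemma \ref{lem:upper}. For $\Psi^\Omega$ with $\eta<b$, we integrate \eqref{eq:decay} as in the proof of Theorem \ref{thm:main}. It remains to prove optimality.

\emph{Parts (b) and (c).} We check that the range $|t|\ge t_1$ contributes negligibly to $\Psi_n(\phi_n)$. If $\eta>b$, it contributes $O(t_1^{s-\eta})$ by \eqref{eq:L1}, with limiting ratio $\delta^{\eta-b}$.

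In case (c), take $\alpha'=\alpha/2\le b^2/2$, and let $b-\alpha'<\eta\le b$. By Lemma \ref{lem:spread}, the range $t_1\le|t|\le t_2$ contributes $O(n\Theta^st_1^{s-b}t_2^{b-\eta})$, with limiting ratio $\delta^{b^2-2(b-\eta)}$. By \eqref{eq:decay}, the range $|t|\ge t_2$ contributes $O(t_2^{s-\eta}(t_2\Lambda^n)^{-\alpha})$, with limiting ratio $\delta^{\alpha-2(b-\eta)}$. Both exponents are positive.

Lemma \ref{lem:signal} now gives $\|\Psi_n\|_{(C^N)^*}\ge c\,\delta^N\ell^{b-\eta}$ for large $n\in\mathcal N$. Since $\eps$ is arbitrarily small,
\[\limsup_{n\to\infty}\|\Psi_n\|_{(C^N)^*}^{1/n}\ge\lambda^{\eta-b}.\]
By the Banach--Steinhaus theorem, $\limsup_n|\Psi_n(\phi)|^{1/n}\ge\lambda^{\eta-b}$ for generic $\phi$.

\emph{Part (a).} Put $R_k=\lambda^{b-\eta}+1/k$. Let $\mathcal F_k$ be the set of $\phi$ for which there is a polynomial $Q$, with $Q(0)=1$ and with degree and coefficients bounded by $k$, such that the $n$th coefficient of $Q\Psi^{\rsp}_\phi$ has modulus at most $kR_k^{-n}$ for all $n$. These sets are closed. If (a) fails, one of them has an interior point.

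By linearity, every $\Psi_\phi^{\rsp}$ is then meromorphic in $\D(R_k)$ with at most $2k$ poles, counted with multiplicity. Choose $\phi_*$ with the largest number of poles. Considering $\phi_*+c\phi$ for all but finitely many $c$, we see that at no point can $\Psi^{\rsp}_\phi$ have a pole of higher order than $\Psi^{\rsp}_{\phi_*}$. So a single polynomial $Q$ removes the poles for all $\phi$. Let $P(w)=w^{\deg Q}Q(1/w)=\sum_iP_iw^i$. Then $P_0\ne0$, and the Banach--Steinhaus theorem gives
\begin{equation}\label{eq:contr}
\Big\|\sum_iP_i\Psi_{n+i}\Big\|_{(C^N)^*}\le CR_{2k}^{-n}.
\end{equation}

Choose $\eps$ so small that $R_{2k}^{-n}\delta^{-N}$ is negligible, and then the other parameters as above. Let $\B=\B^{r_0}_{s,\gamma}$ with $\Lambda^s<\gamma<\lambda^s$. Multiply $P$ by large powers of $w-1/z$, for the finitely many $z\in\Z$ with $|z|\le\Lambda^s$. This preserves \eqref{eq:contr} and $P_0\ne0$. By Theorem \ref{thm:spec}(a), it also ensures $\|\L^nP(\L)\|_\B\le C\Lambda^{-sn}$. Now Lemma \ref{lem:signal} gives
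\[\sum_iP_i\Psi_{n+i}(\phi_n)=(P_0\mathfrak c+o(1))\ell^{b-\eta}-\int\phi_n\,\L^nP(\L)(M^\eta_{t_1}\rho|_I)\,dx.\]
By \eqref{eq:mass} and Theorem \ref{thm:spec}(c), the last integral is $O(\delta^s\Lambda^{-sn}t_1^{-\eta})$, with limiting ratio $\delta^\eta$. The left side is negligible by \eqref{eq:contr}. This contradicts $P_0\mathfrak c\ne0$.
\end{proof}

\end{document}
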